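\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\veps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\CC{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Disjoint and common hypercyclic algebras]{Disjoint and common hypercyclic algebras for convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A16}
\keywords{hypercyclic algebras, convolution operators, disjoint hypercyclicity, common hypercyclicity}

\begin{abstract}
We determine when several convolution operators on $H(\CC^d)$ share an algebra of hypercyclic vectors. Finitely many of them support a disjoint hypercyclic algebra if and only if no two are proportional and none is a multiple of a translation. A Lipschitz one-parameter family supports a common hypercyclic algebra if and only if it contains no multiple of a translation. The two properties can be obtained simultaneously, with a dense and free algebra. The proofs combine a Baire argument with a shadowing theorem for monomials.
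\end{abstract}

\maketitle

\section{Introduction}

An operator may have an entire algebra of vectors with dense orbit, and a vector may have a dense orbit under many operators at once. This paper is about obtaining both phenomena together. Let $T$ be a continuous linear operator on an $F$-algebra $X$. We write $HC(T)$ for the set of its \emph{hypercyclic vectors}, those $f\in X$ for which $\{T^nf:n\geq 0\}$ is dense. A \emph{hypercyclic algebra} for $T$ is a nonzero subalgebra of $X$ contained in $HC(T)\cup\{0\}$.

The main testing ground for this notion is the algebra $H(\CC^d)$ of entire functions, with its \emph{convolution operators}, that is, the operators commuting with translations. Godefroy and Shapiro \cite{GS} proved that they are the operators $\phi(D)$, where the \emph{symbol} $\phi$ is an entire function of exponential type, and that $\phi(D)$ is hypercyclic unless $\phi$ is constant. The multiples of translations correspond to the symbols $\phi(\xi)=ce^{a\cdot\xi}$, with $c\in\CC$ and $a\in\CC^d$. They have no hypercyclic algebra \cite{ACPS}, whereas the derivative on $H(\CC)$ has one \cite{BM,Sh1}. Many other operators on $H(\CC)$ are treated in \cite{BeCP,Ba,BEP,BCP1}, under assumptions on $\phi(0)$ or on the behaviour of $\phi$ along rays.

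There are two classical ways for several operators to share a hypercyclic vector. Each leads to a problem about algebras.

\subsection{Disjoint hypercyclic algebras}

Following Bernal-Gonz\'alez \cite{Be} and B\`es and Peris \cite{BPe}, we say that $f$ is \emph{disjoint hypercyclic} for $T_1,\dots,T_q$ if $\{(T_1^nf,\dots,T_q^nf):n\geq 0\}$ is dense in $X^q$. Both papers give sufficient conditions for convolution operators to have such a vector. A nonzero subalgebra whose nonzero elements all have this property is a \emph{disjoint hypercyclic algebra}. These algebras were first studied by Bayart, Costa J\'unior and Papathanasiou \cite{BCP2}, who gave sufficient conditions and examples. To our knowledge, the problem of describing the tuples of convolution operators which support one has remained open, even in one variable. We solve it in every dimension.

Let us call a tuple of convolution operators \emph{non-degenerate} if none of them is a multiple of a translation and none is a multiple of another one.

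\begin{theorem}\label{thm:disjoint}
For convolution operators $T_1,\dots,T_q$ on $H(\CC^d)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $T_1,\dots,T_q$ support a disjoint hypercyclic algebra.
\item $T_1,\dots,T_q$ support a dense disjoint hypercyclic algebra with infinitely many free generators.
\item $(T_1,\dots,T_q)$ is non-degenerate.
\end{enumerate}
\end{theorem}

The case $q=1$ is the existence question for a single operator (see \cite[Question 1]{BEP}). Our subject is the simultaneous problem, and no result on that case will be used.

\subsection{Common hypercyclic algebras}

A \emph{common hypercyclic algebra} for a family $(T_\lambda)_{\lambda\in\Lambda}$ is a subalgebra which is a hypercyclic algebra for every $T_\lambda$. Countable families can often be handled by intersecting residual sets. For instance, B\`es and Papathanasiou \cite{BPa} found a common hypercyclic algebra for the operators $\sin(kD)$, $k\in\NN$.

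Uncountable families are more delicate, already for single vectors. Costakis and Sambarino \cite{CS} showed that the nonzero multiples of $D$ have a common hypercyclic vector, and Shkarin \cite{Sh2} extended this to the multiples of any non-scalar convolution operator on $H(\CC)$. For algebras, the family $(\lambda D)_{\lambda>0}$ is treated in \cite{BCP2}, and further families of weighted shifts in \cite{Co}. These proofs use the shift structure, and we know of no algebra counterpart of Shkarin's theorem in the literature. We shall obtain one for much more general families.

Let $\Lambda\subset\RR$ be an interval. We say that convolution operators $T_\lambda=\phi_\lambda(D)$, $\lambda\in\Lambda$, form a \emph{Lipschitz family} if $(\lambda,f)\mapsto T_\lambda f$ is continuous and if, for every compact $\mathcal K\subset\CC^d$, the map $\lambda\mapsto\phi_\lambda$ is locally Lipschitz for the supremum norm on $\mathcal K$.

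\begin{theorem}\label{thm:common}
A Lipschitz family of convolution operators on $H(\CC^d)$ supports a common hypercyclic algebra if and only if none of its members is a multiple of a translation.
\end{theorem}

\begin{corollary}\label{cor:multiples}
Let $T$ be a convolution operator on $H(\CC^d)$ which is not a multiple of a translation. Then the operators $cT$, $c\in\CC\setminus\{0\}$, support a common hypercyclic algebra.
\end{corollary}

The positive parts of both theorems are special cases of the next statement, where $\Lambda$ may be a single point.

\begin{theorem}\label{thm:main}
Let $(T_{j,\lambda})_{\lambda\in\Lambda}$, $1\leq j\leq q$, be Lipschitz families of convolution operators on $X=H(\CC^d)$. Assume that $(T_{1,\lambda},\dots,T_{q,\lambda})$ is non-degenerate for every $\lambda\in\Lambda$. Then there is a residual set of sequences in $X^\NN$, each of which freely generates a dense subalgebra $\mathcal A$ with the following property.
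\begin{enumerate}
\item[$(\star)$] For every $\lambda\in\Lambda$ and all linearly independent $f_1,\dots,f_k\in\mathcal A$, the set $\big\{(T_{j,\lambda}^nf_l)_{j\leq q,\,l\leq k}:n\geq 0\big\}$ is dense in $X^{qk}$.
\end{enumerate}
\end{theorem}

We shall see that this becomes false if ``Lipschitz'' is replaced by ``H\"older'', whatever the exponent less than $1$.

\subsection{Organization of the paper}

Our starting point is the method of \cite{BCP1}, which develops \cite{BM,BeCP,Ba}. The Baire theorem reduces the construction of an algebra to the control of finitely many monomials $u^\alpha$. One then perturbs $u$ by small multiples of eigenvectors, tuned so that a single term of the resulting expansion outweighs the others. Section \ref{sec:criterion} contains the version of the Baire argument that we need.

In those papers all the other terms have to tend to zero, and this is the source of the restrictions on the symbol. Here they are allowed to be exponentially large. In Section \ref{sec:words} we produce one dominating term for each operator and each monomial, with a coefficient which can be adjusted independently of the other dominating terms. In Section \ref{sec:shadowing} we use these terms to cancel all the remaining ones. The cancellation is exponentially accurate, so it persists for nearby operators and over long intervals of time. What is left is a linear problem, which we solve in Section \ref{sec:lipschitz}. The last section contains complements and questions.

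\subsection{Notations}

We put $\NN_0=\NN\cup\{0\}$. For $u\in X^v$ and $\alpha\in\NN_0^v$, we write $u^\alpha=u_1^{\alpha_1}\cdots u_v^{\alpha_v}$ and $|\alpha|=\alpha_1+\dots+\alpha_v$. The algebra generated by a sequence $u$ consists of the elements $P(u)$, where $P$ is a polynomial without constant term. It is \emph{freely} generated if $P(u)\neq0$ whenever $P\neq0$.

For $\xi,z\in\CC^d$, let $\xi\cdot z=\sum_k\xi_kz_k$, $|\xi|=\max_k|\xi_k|$ and $e_\xi(z)=e^{\xi\cdot z}$. If $\phi(\xi)=\sum_\nu\phi^{(\nu)}\xi^\nu$, then $\phi(D)f=\sum_\nu\phi^{(\nu)}\partial^\nu f$. For every polynomial $f$ we have
\begin{equation}\label{eq:conj}
\phi(D)(e_\xi f)=e_\xi\,\phi(\xi+D)f.
\end{equation}
Let $\pi_Kf$ be the Taylor polynomial of $f$ at $0$ of degree at most $K$. For $r>0$, we set
\[ \|f\|_r=\sup_{\nu\in\NN_0^d}r^{-|\nu|}|\partial^\nu f(0)|,\qquad [\phi]_r=\sum_{\nu\in\NN_0^d}|\phi^{(\nu)}|r^{|\nu|}. \]
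The seminorms $[\cdot]_r$ define the topology of $H(\CC^d)$. The space $\{f:\|f\|_r<\infty\}$ is a Banach space containing the polynomials. It embeds continuously in $H(\CC^d)$, since $|f(z)|\leq\|f\|_re^{dr|z|}$. Observe that $\|f\|_r$ is \emph{non-increasing} in $r$, and that $\|e_\xi\|_r=1$ if $|\xi|\leq r$. The Leibniz rule and the definitions give
\begin{equation}\label{eq:prod}
\|fg\|_{r+r'}\leq\|f\|_r\|g\|_{r'},\qquad \|\phi(D)f\|_r\leq[\phi]_r\|f\|_r,
\end{equation}
and, for $r\leq R$,
\begin{equation}\label{eq:trunc}
\|\pi_Kf\|_r\leq(R/r)^K\|f\|_R,\qquad \|f-\pi_Kf\|_R\leq(r/R)^{K+1}\|f\|_r.
\end{equation}
When $f$ is a polynomial, the second inequality of \eqref{eq:prod} is valid for any power series $\phi$ with $[\phi]_r<\infty$.

\section{A general criterion}\label{sec:criterion}

The following result is modelled on \cite[Theorem 2.1]{BCP1}. Besides the presence of a parameter and of several operators, the difference is that each monomial gets its own target.

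\begin{theorem}\label{thm:criterion}
Let $X\neq\{0\}$ be a separable commutative $F$-algebra and let $\Lambda$ be an interval. Let $T_{j,\lambda}$ $(1\leq j\leq q$, $\lambda\in\Lambda)$ be operators on $X$ such that each map $(\lambda,f)\mapsto T_{j,\lambda}f$ is continuous. Assume that for all $v\geq1$, all finite non-empty $A\subset\NN_0^v\setminus\{0\}$ and all non-empty open sets $V_{j,\alpha}\subset X$ $(1\leq j\leq q$, $\alpha\in A)$, every $\mu\in\Lambda$ has a compact neighbourhood $J$ in $\Lambda$ such that
\[ \mathcal O=\big\{u\in X^v:\ \forall\lambda\in J,\ \exists t\in\NN,\ \forall (j,\alpha),\ T_{j,\lambda}^t(u^\alpha)\in V_{j,\alpha}\big\} \]
is dense in $X^v$. Then the sequences which freely generate a dense algebra satisfying $(\star)$ form a residual subset of $X^\NN$.
\end{theorem}

\begin{proof}
Each set $\mathcal O$ is open. Indeed, an integer $t$ which works for $(\lambda,u)$ works in a neighbourhood of $(\lambda,u)$, and $J$ is compact. Fix a countable base of non-empty open subsets of $X$. For each choice of $v$, of $A$ and of sets $V_{j,\alpha}$ in this base, cover $\Lambda$ by countably many of the neighbourhoods $J$. This gives countably many dense open sets, which we regard as subsets of $X^\NN$. The sequences with dense range also form a residual subset of $X^\NN$.

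Let $u$ belong to all these sets. It generates a dense algebra, and for every $\lambda$ and every $A$, the points $(T_{j,\lambda}^t(u^\alpha))_{j,\alpha}$, $t\in\NN$, are dense in $X^{\{1,\dots,q\}\times A}$. Let $P_1,\dots,P_k$ be linearly independent polynomials without constant term, and write $P_l=\sum_{\alpha\in A}c_{l,\alpha}z^\alpha$ with a common $A$. The matrix $(c_{l,\alpha})$ has rank $k$. Hence the continuous map
\[ (y_{j,\alpha})_{j,\alpha}\mapsto\Big(\sum_{\alpha\in A}c_{l,\alpha}y_{j,\alpha}\Big)_{j,l} \]
is onto $X^{qk}$, and the points $(T_{j,\lambda}^tP_l(u))_{j,l}$ are dense in $X^{qk}$. This proves $(\star)$. For $k=1$, it also shows that $P_1(u)\neq0$, so that $u$ generates its algebra freely.
\end{proof}

\section{Sums of exponentials with dominating terms}\label{sec:words}

From now on $X=H(\CC^d)$. In this section and the next one, we fix a non-degenerate tuple of operators $T_j=\phi_j(D)$, $1\leq j\leq q$, and a finite non-empty set $A\subset\NN_0^v\setminus\{0\}$. We put
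\[ I=\{1,\dots,q\}\times A,\qquad a=\max_{\alpha\in A}|\alpha|. \]
The two components of an index $i\in I$ are always denoted by $j$ and $\alpha$.

\subsection{Alphabets and words}

An \emph{alphabet} is a finite set $\mathcal L$ of \emph{letters}. Each letter $\ell$ carries a \emph{colour} in $\{1,\dots,v\}$, a \emph{frequency} $b_\ell\in\CC^d$ and a \emph{cost} $\gamma_\ell\geq0$. For each colour there is one distinguished letter, the \emph{root}, whose frequency and cost are zero. All other letters have positive cost.

A \emph{word of type $\alpha$} is a family of multiplicities $w\in\NN_0^{\mathcal L}$ such that, for every $r$, the multiplicities of the letters of colour $r$ add up to $\alpha_r$. A letter is \emph{simple} in $w$ if its multiplicity is $1$. We set $b(w)=\sum_\ell w_\ell b_\ell$ and $\gamma(w)=\sum_\ell w_\ell\gamma_\ell$. For $i=(j,\alpha)$ and $w$ of type $\alpha$, we define
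\[ E_i(w)=\log|\phi_j(b(w))|-\gamma(w)\in[-\infty,+\infty). \]
To see what this means, let $u_r$ be the sum of the functions $e^{-n\gamma_\ell}e_{b_\ell}$ over the letters of colour $r$. Then $T_j^n(u^\alpha)$ is a sum indexed by the words of type $\alpha$, and the term indexed by $w$ has size $e^{nE_i(w)}$.

Fix $E_0\in\RR$. We call an alphabet \emph{good} if, for every $i\in I$, the function $E_i$ attains its maximum at a unique word $w_i$, this word contains no root, and $E_i(w_i)>E_0$. We call $w_i$ the \emph{leading word} of $i$. Our goal is the following statement.

\begin{proposition}\label{prop:alphabet}
For every $E_0\in\RR$, there are a good alphabet and letters $\ell_i$, $i\in I$, such that $\ell_i$ is simple in $w_i$ and does not occur in $w_{i'}$ for $i'\neq i$.
\end{proposition}

We shall improve good alphabets by \emph{splitting} them. This means replacing each non-root letter by one or several letters of the same colour, with frequencies and costs close to its own. Merging these letters again sends each new word to an old word of the same type, and we say that the new word \emph{descends} from the old one. The function $E_i$ is continuous in the frequencies and costs, with values in $[-\infty,+\infty)$. Hence, after a sufficiently small splitting, its maximum is still larger than $E_0$ and is attained only at descendants of $w_i$, which contain no root. To check that the new alphabet is good, it is therefore enough to show that $E_i$ has a unique maximum among these descendants.

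\subsection{Construction of the alphabet}

We first separate the terms by a generic choice of the costs, in the spirit of the choice of exponents in the proof of \cite[Theorem 4.2]{BCP1}.

\begin{lemma}\label{lem:good}
Good alphabets exist.
\end{lemma}

\begin{proof}
Since $\phi_j$ is not constant, $M_j(\rho)=\max_{|\xi|\leq\rho}|\phi_j(\xi)|$ is strictly increasing and unbounded. Choose $\rho>0$ with $\log M_j(\rho)>E_0$ for all $j$. For each $i=(j,\alpha)$, pick $\xi_i$ with $|\xi_i|\leq\rho$ and $|\phi_j(|\alpha|\xi_i)|=M_j(|\alpha|\rho)$. Besides the roots, take one letter $(r,i)$ for each colour $r$ and each $i\in I$, with frequency $\xi_i$.

As the costs tend to zero, the value of $E_i$ on the word made of the letters $(r,i)$ tends to $\log M_j(|\alpha|\rho)>E_0$. On the other hand, $E_i(w)\leq\log M_j((|\alpha|-1)\rho)$ whenever $w$ contains a root. So only uniqueness has to be arranged. Two distinct words of the same type differ on some non-root letter. Consequently, two of them can have the same finite value only if the vector of costs lies in a finite union of affine hyperplanes. We choose small positive costs outside this union.
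\end{proof}

The next lemma is where multiples of translations have to be excluded. It relies on a concavity property of $\log|\phi_j|$, a counterpart of the convexity used in \cite[Lemma 2.2]{Ba} and \cite[Theorem 3.1]{BCP1}.

\begin{lemma}\label{lem:simple}
There is a good alphabet in which every leading word has a simple letter.
\end{lemma}

\begin{proof}
Choose a good alphabet for which the number of indices whose leading word has a simple letter is maximal. Suppose that $w_i$ has none, and let $\ell$ be a letter of multiplicity $k\geq2$ in $w_i$. Put $B=b(w_i)$, so that $\phi_j(B)\neq0$. Since $\phi_j$ is not a multiple of an exponential, a local logarithm of $\phi_j$ at $B$ is not affine. Let $\Psi$ be the first nonzero homogeneous term of degree $m\geq2$ in its Taylor expansion. By homogeneity, there is $\theta\in\CC^d$ with $\operatorname{Re}\Psi(\theta)<0$. Setting $F(x)=\log|\phi_j(B+x\theta)/\phi_j(B)|$, we obtain for $2\leq t\leq k$ and small $x>0$
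\[ F(tx)-tF(x)=(t^m-t)x^m\operatorname{Re}\Psi(\theta)+O(x^{m+1})<0. \]

Split $\ell$ into itself and a new letter $\ell'$, with frequency $b_\ell+x\theta$ and cost $\gamma_\ell+g$. Here $g$ is slightly smaller than $F(x)$, so that the splitting is as small as we wish. A descendant of $w_i$ is determined by the multiplicity $t\in\{0,\dots,k\}$ of $\ell'$, and its value is $E_i(w_i)+F(tx)-tg$. By our choices, this is maximal only for $t=1$.

For any other index $i'$, the values of the descendants of $w_{i'}$ are affine functions of $g$ with distinct slopes. They are pairwise distinct once $g$ avoids a finite set, so the new alphabet is good. Every descendant of a word with a simple letter has a simple letter, and $\ell'$ is simple in the new leading word of $i$. This contradicts maximality.
\end{proof}

For a good alphabet and $i=(j,\alpha)$, let us put
\[ y_i=\frac{\nabla\phi_j}{\phi_j}\big(b(w_i)\big)\in\CC^d. \]

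\begin{lemma}\label{lem:gradients}
In Lemma \ref{lem:simple}, one may also require that the vectors $y_i$ be pairwise distinct.
\end{lemma}

\begin{proof}
Let the frequencies of the non-root letters vary in a small ball around their initial values. The alphabet remains good, with the same leading words, and each $y_i$ is a holomorphic function on this ball. It suffices to show that $y_i-y_{i'}$ does not vanish identically when $i=(j,\alpha)$ and $i'=(j',\alpha')$ are distinct. Assume that it does.

If the vectors $w_i$ and $w_{i'}$ are linearly independent, then $(b(w_i),b(w_{i'}))$ ranges over an open subset of $\CC^d\times\CC^d$. Hence $\nabla\phi_j/\phi_j$ is constant on an open set, and $\phi_j$ is a multiple of an exponential. This is excluded.

Otherwise $w_i$ and $w_{i'}$ are proportional. The smallest nonzero entry of each of them is $1$, so they are equal. Then $\alpha=\alpha'$, $j\neq j'$, and $\nabla\phi_j/\phi_j=\nabla\phi_{j'}/\phi_{j'}$ on an open set. It follows that $\phi_j$ and $\phi_{j'}$ are proportional, which is also excluded.
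\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alphabet}]
Take the alphabet of Lemma \ref{lem:gradients}, and let $|\cdot|_2$ denote the Euclidean norm. For small $x>0$, split each non-root letter $\ell$ into letters $(\ell,i')$, $i'\in I$, with frequency $b_\ell+x\overline{y_{i'}}$ and cost $\gamma_\ell+x|y_{i'}|_2^2/2$. Consider a descendant of $w_i$, and let $k_{i'}$ be the total multiplicity in it of the letters with second component $i'$. Its value is
\begin{align*}
&E_i(w_i)+x\sum_{i'}k_{i'}\Big(\operatorname{Re}(y_i\cdot\overline{y_{i'}})-\tfrac12|y_{i'}|_2^2\Big)+O(x^2)\\
&\qquad=E_i(w_i)+\frac x2\Big(|\alpha|\,|y_i|_2^2-\sum_{i'}k_{i'}|y_i-y_{i'}|_2^2\Big)+O(x^2).
\end{align*}
For small $x$, the unique maximizer is the word obtained from $w_i$ by replacing every letter $\ell$ by $(\ell,i)$. Thus the new alphabet is good, its leading words have no letter in common, and each of them has a simple letter.
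\end{proof}

\section{Shadowing orbits by monomials}\label{sec:shadowing}

\subsection{One prescribed time}

We now turn the letters $\ell_i$ into unknowns. The idea of arranging for the main term to be linear in the perturbation goes back to \cite{Sh1}; see also \cite[Section 3]{Ba}.

\begin{proposition}\label{prop:onestep}
Let $L\geq1$. There are $R\geq L$, $M\geq2aR$ and $c>0$ such that, for every $C_0\geq1$, the following holds for all $n$ large enough. Whenever $p\in X^v$ and $(g_i)\in X^I$ satisfy $\|p_r\|_R\leq C_0$ and $\|g_i\|_L\leq e^{Ln}$ for all $r$ and $i$, there is $u\in X^v$ such that
\begin{gather}
\|u_r\|_R\leq\|p_r\|_R+e^{-cn},\qquad\|u_r-p_r\|_{2R}\leq e^{-cn}\qquad(1\leq r\leq v),\label{eq:close}\\
\|T_j^n(u^\alpha-g_i)\|_M\leq e^{-n}\qquad(i=(j,\alpha)\in I).\label{eq:kill}
\end{gather}
\end{proposition}

\begin{proof}
We first choose the constants. Apply Proposition \ref{prop:alphabet} with $E_0=L+\max_j\log[\phi_j]_L$, and write $E_i^*=E_i(w_i)$ and $B_i=b(w_i)$. There is $\eta>0$ such that, for every $i$, the number $E_i^*-4\eta$ is larger than $E_0$ and than all the $E_i(w)$, $w\neq w_i$. If $\psi$ is holomorphic near $0$, then $[\psi]_\delta\to|\psi(0)|$ as $\delta\to0$. Hence we can fix $\delta>0$ such that, for all $i$ and all $w\neq w_i$ of type $\alpha$,
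\begin{equation}\label{eq:delta}
e^{-\gamma(w)}\big[\phi_j(b(w)+\cdot)\big]_{a\delta}\leq e^{E_i^*-4\eta},\qquad
\Big[\frac1{\phi_j(B_i+\cdot)}\Big]_\delta\leq\frac{e^\eta}{|\phi_j(B_i)|}.
\end{equation}
Put $\beta=1+a\max_\ell|b_\ell|$ and $R=L+2\beta+a\delta$. Choose $\kappa>0$ with $(R/\delta)^{a\kappa}\leq e^\eta$. Then choose $M\geq\max(2aR,R+\beta)$ such that
\begin{equation}\label{eq:M}
\Big(\frac R{M-\beta}\Big)^\kappa e^{E_i^*}\leq e^{-2}\qquad(i\in I).
\end{equation}
Finally, let $c>0$ be smaller than $\kappa\log2$ and than all the nonzero costs.

Now let $n$, $p$ and $(g_i)$ be given, and put $K=\lfloor\kappa n\rfloor$. Denote by $\mathcal B$ the set of polynomials of degree at most $K$ whose norm $\|\cdot\|_\delta$ is at most $1$. Given $x=(x_i)\in\mathcal B^I$, we attach a polynomial $f_\ell$ to each letter:
\[ f_\ell=\begin{cases}\pi_Kp_r&\text{if $\ell$ is the root of colour $r$,}\\ x_i&\text{if }\ell=\ell_i,\\ 1&\text{otherwise.}\end{cases} \]
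We then define
\[ u_r=\sum_{\ell\text{ of colour }r}e^{-n\gamma_\ell}e_{b_\ell}f_\ell. \]
For a non-root letter, $\|e_{b_\ell}f_\ell\|_R\leq1$. Moreover $\|\pi_Kp_r\|_R\leq\|p_r\|_R$, and $\|p_r-\pi_Kp_r\|_{2R}\leq2^{-\kappa n}C_0$ by \eqref{eq:trunc}. Therefore \eqref{eq:close} holds for large $n$, whatever $x$ is.

It remains to select $x$. Write $f^w=\prod_\ell f_\ell^{w_\ell}$. By \eqref{eq:conj}, there are multinomial coefficients $C(w)\geq1$, independent of $n$, such that
\[ T_j^n(u^\alpha)=\sum_{w\text{ of type }\alpha}C(w)e^{-n\gamma(w)}e_{b(w)}\,\phi_j(b(w)+D)^nf^w. \]
The choice of the letters $\ell_i$ ensures that $f^{w_i}=x_i$. Hence
\begin{equation}\label{eq:split}
e_{-B_i}T_j^n(u^\alpha-g_i)=C(w_i)e^{-n\gamma(w_i)}\phi_j(B_i+D)^nx_i+Y_i(x),
\end{equation}
where
\[ Y_i(x)=\sum_{w\neq w_i}C(w)e^{-n\gamma(w)}e_{b(w)-B_i}\,\phi_j(b(w)+D)^nf^w-e_{-B_i}T_j^ng_i. \]
By \eqref{eq:prod} and \eqref{eq:trunc},
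\[ \|f^w\|_{a\delta}\leq\big(C_0(R/\delta)^K\big)^a\leq C_0^ae^{\eta n},\qquad \|T_j^ng_i\|_L\leq e^{E_0n}. \]
Using \eqref{eq:delta}, the bound $|b(w)-B_i|\leq2\beta$ and the value of $R$, we deduce that
\begin{equation}\label{eq:Y}
\|Y_i(x)\|_R\leq C_1e^{n(E_i^*-3\eta)},
\end{equation}
where $C_1$ depends only on the alphabet, on $A$ and on $C_0$.

The operator $\phi_j(B_i+D)$ is invertible on the polynomials of degree at most $K$. Its inverse is given by the Taylor series of $1/\phi_j(B_i+\cdot)$. We may thus define
\[ \Phi_i(x)=-C(w_i)^{-1}e^{n\gamma(w_i)}\phi_j(B_i+D)^{-n}\,\pi_KY_i(x). \]
Since $e^{E_i^*}=e^{-\gamma(w_i)}|\phi_j(B_i)|$, the inequalities \eqref{eq:delta}, \eqref{eq:trunc} and \eqref{eq:Y} give
\[ \|\Phi_i(x)\|_\delta\leq e^{n(\eta-E_i^*)}(R/\delta)^KC_1e^{n(E_i^*-3\eta)}\leq C_1e^{-\eta n}. \]
For large $n$, the polynomial map $\Phi=(\Phi_i)_{i\in I}$ therefore sends the finite-dimensional compact convex set $\mathcal B^I$ into itself. By Brouwer's theorem it has a fixed point $x$. For this $x$, \eqref{eq:split} reads
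\[ T_j^n(u^\alpha-g_i)=e_{B_i}\big(Y_i(x)-\pi_KY_i(x)\big). \]
We conclude from \eqref{eq:prod}, \eqref{eq:trunc}, \eqref{eq:Y} and \eqref{eq:M} that
\[ \|T_j^n(u^\alpha-g_i)\|_M\leq\Big(\frac R{M-\beta}\Big)^{\kappa n}C_1e^{nE_i^*}\leq C_1e^{-2n}. \]
This gives \eqref{eq:kill} for large $n$.
\end{proof}

\subsection{Many times and many operators}

The accuracy in \eqref{eq:kill} leaves room to move both the time and the operator. Moreover, \eqref{eq:close} allows us to repeat the construction along a geometric sequence of times. The outcome is that the monomials of a single tuple $u$ can follow arbitrary orbits, independently of one another.

\begin{theorem}\label{thm:shadowing}
Let $L\geq1$. There are $M\geq L$, $\veps\in(0,1/2)$, $\sigma>0$ and an integer $Q\geq2$ with the following property. For all polynomials $p_1,\dots,p_v$ and all $\eta>0$, there is $s_0$ such that, for any functions $g_{i,s}\in X$ $(i\in I$, $s\geq s_0)$ with $\|g_{i,s}\|_L\leq e^{LQ^s}$, one can find $u\in X^v$ satisfying $\|u_r-p_r\|_M\leq\eta$ for all $r$, and
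\[ \|\psi(D)^t(u^\alpha-g_{i,s})\|_M\leq\eta \]
for all $i=(j,\alpha)\in I$, all $s\geq s_0$, all integers $t\in[(1+\veps)Q^s,(1+2\veps)Q^s]$ and all symbols $\psi$ with $[\psi-\phi_j]_M\leq\sigma$.
\end{theorem}

\begin{proof}
Let $R$, $M$ and $c$ be given by Proposition \ref{prop:onestep}, and put $Z=1+\max_j[\phi_j]_M$. Choose successively $\veps\in(0,1/2)$, $\sigma\in(0,1)$ and $Q\geq2$ such that
\[ Z^{2\veps}\leq e^{1/4},\qquad(1+\sigma)^2\leq e^{1/4},\qquad\sigma^\veps Z^2e^{2L}\leq e^{-1/2},\qquad Z^2e^{-cQ}\leq e^{-1}. \]
Given $p$ and $\eta$, put $C_0=1+\max_r\|p_r\|_R$. The integer $s_0$ will be large in terms of $C_0$ and $\eta$ only. In particular, we require $\sum_{s\geq s_0}e^{-cQ^s}\leq\min(1,\eta)$.

Start from $u^{(s_0-1)}=p$. For $s\geq s_0$, obtain $u^{(s)}$ by applying Proposition \ref{prop:onestep} with $n=Q^s$ to $u^{(s-1)}$ and $(g_{i,s})_i$. By \eqref{eq:close}, the bound $\|u^{(s)}_r\|_R\leq C_0$ is preserved, and $u^{(s)}$ converges for $\|\cdot\|_{2R}$ to some $u$. This limit satisfies
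\[ \|u_r-p_r\|_M\leq\eta,\qquad\|u_r\|_{2R}\leq C_0,\qquad\|u_r-u_r^{(s)}\|_{2R}\leq2e^{-cQ^{s+1}}. \]

Fix $i$, $s$, $t$ and $\psi$ as in the statement, and put $n=Q^s$, so that $t\leq2n$. Since $M\geq2aR$ and $[\psi]_M\leq Z$, we get from \eqref{eq:prod}
\begin{equation}\label{eq:later}
\big\|\psi(D)^t\big(u^\alpha-(u^{(s)})^\alpha\big)\big\|_M\leq Z^{2n}\cdot2aC_0^ae^{-cQn}\leq2aC_0^ae^{-n}.
\end{equation}
Next let $f=(u^{(s)})^\alpha-g_{i,s}$. We know that $\|T_j^nf\|_M\leq e^{-n}$ and that $\|f\|_M\leq C_0^a+e^{Ln}\leq e^{2Ln}$. Write $\psi(D)=T_j+P$. The operator $P$ commutes with $T_j$ and has norm at most $\sigma$ for $\|\cdot\|_M$. In the expansion
\[ \psi(D)^tf=\sum_{k=0}^t\binom tkP^kT_j^{t-k}f, \]
the terms with $k\leq t-n$ contain the factor $T_j^nf$, and at most $2\veps n$ further factors $T_j$. The other terms contain at least $\veps n$ factors $P$. Consequently,
\[ \|\psi(D)^tf\|_M\leq(1+\sigma)^{2n}Z^{2\veps n}e^{-n}+\sigma^{\veps n}Z^{2n}e^{2Ln}\leq2e^{-n/2}. \]
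Together with \eqref{eq:later}, this proves the theorem provided $s_0$ is large enough.
\end{proof}

\section{Lipschitz families of convolution operators}\label{sec:lipschitz}

\subsection{The linear problem}

We still have to produce the orbits to be shadowed. The targets will be built from eigenvectors with unimodular eigenvalues, and the first lemma is a variant of a standard fact from \cite{GS}.

\begin{lemma}\label{lem:span}
Let $\phi$ be a nonconstant entire function on $\CC^d$. The functions $e_\xi$ such that $|\phi(\xi)|=1$ and $\nabla\phi(\xi)\neq0$ span a dense subspace of $X$.
\end{lemma}

\begin{proof}
Let $x^*\in X^*$ vanish on these functions, and put $F(\xi)=x^*(e_\xi)$. Choose $k$ with $\partial_k\phi\not\equiv0$. The entire function $G=F\,\partial_k\phi$ vanishes on $\{|\phi|=1\}$. If $G\not\equiv0$, then $\{G\neq0\}$ is connected and dense, so that either $|\phi|\leq1$ everywhere or $|\phi|\geq1$ everywhere. This contradicts Liouville's theorem. Hence $F\equiv0$, and $x^*(z^\nu)=\partial^\nu F(0)=0$ for all $\nu$. Thus $x^*=0$.
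\end{proof}

As in \cite{CS}, a time of order $n$ can only serve an interval of parameters of length about $1/n$. Given an interval $J$, a number $\tau>0$ and an integer $n\geq5$, put $N=\lceil\tau^{-1}\log n\rceil$. A \emph{$(\tau,n)$-schedule in $J$} is a finite sequence $(\lambda_k,t_k)_{0\leq k\leq K}$ such that
\[ \lambda_k=\lambda_0+k\tau/n\in J,\qquad t_k=t_0+kN\in\NN\cap[n,2n]. \]
Note that $KN\leq n$.

\begin{lemma}\label{lem:linear}
Let $T_\lambda=\phi_\lambda(D)$, $\lambda\in\Lambda$, be a Lipschitz family. Let $\mu\in\Lambda$ and $\xi_0\in\CC^d$ satisfy $|\phi_\mu(\xi_0)|=1$ and $\nabla\phi_\mu(\xi_0)\neq0$, and let $L>|\xi_0|$ and $\eta>0$. If $\tau>0$ and the compact interval $J\ni\mu$ are small enough, then for every $n\geq5$ and every $(\tau,n)$-schedule in $J$ there is $g\in X$ such that $\|g\|_L\leq e^n$ and
\[ \|T_\lambda^{t_k}g-e_{\xi_0}\|_L\leq\eta\qquad\text{for }0\leq k\leq K\text{ and }\lambda\in J\cap[\lambda_k,\lambda_k+\tau/n]. \]
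\end{lemma}

\begin{proof}
Write $\phi_\mu(\xi_0)=e^{\ii\omega}$ with $\omega\in\RR$, and choose $\theta$ with $\theta\cdot\nabla\phi_\mu(\xi_0)\neq0$. The map $\xi\mapsto e_\xi$ is continuous at $\xi_0$ for $\|\cdot\|_L$. Take a closed disc $\Omega\subset\CC$ centred at $0$, so small that $0$ is the only zero of $z\mapsto\phi_\mu(\xi_0+z\theta)-e^{\ii\omega}$ in $\Omega$, and that
\[ |\xi|\leq L\quad\text{and}\quad\|e_\xi-e_{\xi_0}\|_L\leq\eta/3\qquad\text{for all }\xi\in\xi_0+\Omega\theta. \]
By Rouch\'e's theorem, there is $\rho\in(0,1)$ with the following property, provided $J$ is small. For every $\lambda_0\in J$ and every $\zeta\in\CC$ with $|\zeta-\omega|<2\rho$, the equation $\phi_{\lambda_0}(\xi)=e^{\ii\zeta}$ has exactly one solution $\xi(\zeta)$ in $\xi_0+\Omega\theta$, and this solution is simple. It is therefore holomorphic in $\zeta$.

If $J$ is small, then $\phi_\lambda(\xi(\zeta))e^{-\ii\zeta}$ is within $1/2$ of $1$ for all $\lambda\in J$. Let $\Delta_\lambda(\zeta)$ be its principal logarithm. We have
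\begin{equation}\label{eq:Delta}
\phi_\lambda(\xi(\zeta))=e^{\ii\zeta+\Delta_\lambda(\zeta)},\qquad\Delta_{\lambda_0}=0,\qquad|\Delta_\lambda-\Delta_{\lambda'}|\leq C|\lambda-\lambda'|,
\end{equation}
where $C$ does not depend on $\lambda_0$ and is not affected by shrinking $J$.

Now fix a schedule starting at $\lambda_0$. We need a cutoff function with almost analytic bounds, and we use the classical construction of \cite[Section 1.3]{Ho}. Let $h=\sum_{m=1}^{n+2}1/m$, so that $h\leq2\log n$. Convolve the uniform probability densities on the intervals $[-\rho/(mh),\rho/(mh)]$, $1\leq m\leq n+2$, and translate the result by $\omega$. We obtain a probability density $\chi$ of class $\mathcal C^n$, supported in $[\omega-\rho,\omega+\rho]$. The derivative of the $m$th factor is a measure of total variation $mh/\rho$, whence
\begin{equation}\label{eq:chi}
\|\chi^{(m)}\|_{L^1}\leq m!\,(h/\rho)^m\qquad(0\leq m\leq n).
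\end{equation}
Define
\[ g=\sum_{l=0}^K\int_\RR\chi(x)\exp\big(-t_l(\ii x+\Delta_{\lambda_l}(x))\big)e_{\xi(x)}\,dx. \]
Since $|t_l\Delta_{\lambda_l}|\leq2C\tau l\leq2C\tau n$, we have $\|g\|_L\leq(n+1)e^{2C\tau n}\leq e^n$ if $4C\tau\leq1$.

Let $k$ and $\lambda$ be as in the statement. By \eqref{eq:Delta}, $T_\lambda^{t_k}g=\sum_{l=0}^KG_l$, where
\[ G_l=\int_\RR\chi(x)e^{\ii(k-l)Nx}e^{\Theta_l(x)}e_{\xi(x)}\,dx,\qquad \Theta_l=t_k(\Delta_\lambda-\Delta_{\lambda_l})+(k-l)N\Delta_{\lambda_l}. \]
Using $t_k\leq2n$ and $lN\leq n$, we find
\[ |\Theta_l(\zeta)|\leq3C\tau(|k-l|+1)\qquad\text{for }|\zeta-\omega|<2\rho. \]
For $l=k$, this gives $\|G_k-e_{\xi_0}\|_L\leq e^{3C\tau}-1+\eta/3\leq2\eta/3$ if $\tau$ is small.

Suppose that $m=|k-l|\geq1$, and let $\nu\in\NN_0^d$. Then
\[ L^{-|\nu|}\partial^\nu G_l(0)=\int_\RR\chi(x)F(x)e^{\ii(k-l)Nx}\,dx,\qquad F(\zeta)=e^{\Theta_l(\zeta)}L^{-|\nu|}\xi(\zeta)^\nu. \]
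The function $F$ is holomorphic for $|\zeta-\omega|<2\rho$, where it is bounded by $e^{6C\tau m}\leq2^m$ if $\tau$ is small. Cauchy's estimates give $|F^{(m')}|\leq2^mm'!\rho^{-m'}$ on the support of $\chi$, for every $m'$. Combining them with \eqref{eq:chi} and the Leibniz rule, we obtain
\[ \|(\chi F)^{(m)}\|_{L^1}\leq2^m(m+1)\,m!\,(h/\rho)^m\leq m!\,(4h/\rho)^m. \]
After $m$ integrations by parts, it follows that
\[ \|G_l\|_L\leq\frac{m!\,(4h/\rho)^m}{(mN)^m}\leq\Big(\frac{8\tau}\rho\Big)^m. \]
Hence $\sum_{l\neq k}\|G_l\|_L\leq2\sum_{m\geq1}(8\tau/\rho)^m\leq\eta/3$ if $\tau$ is small. None of the conditions imposed on $\tau$ and $J$ depends on $n$ or on the schedule, so the proof is complete.
\end{proof}

\subsection{Proofs of the main results}

A schedule of order $n$ covers an interval of length about $1/\log n$. These lengths have a divergent sum along a geometric sequence, and this is why Theorem \ref{thm:shadowing} is enough.

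\begin{proof}[Proof of Theorem \ref{thm:main}]
We check the assumption of Theorem \ref{thm:criterion}. Fix $v$, $A$, non-empty open sets $V_i$, $i\in I$, and $\mu\in\Lambda$. Let $\phi_{j,\lambda}$ be the symbol of $T_{j,\lambda}$. By Lemma \ref{lem:span}, each $V_i$ contains a finite linear combination $h_i$ of functions $e_\xi$ with $|\phi_{j,\mu}(\xi)|=1$ and $\nabla\phi_{j,\mu}(\xi)\neq0$. Choose $L\geq2$ larger than $|\xi|$ for all the frequencies $\xi$ involved. Let $M$, $\veps$, $\sigma$ and $Q$ be given by Theorem \ref{thm:shadowing} for this $L$ and for the tuple $(T_{1,\mu},\dots,T_{q,\mu})$. Fix $\eta>0$ such that $\|f-h_i\|_M\leq2\eta$ implies $f\in V_i$, for every $i$.

Apply Lemma \ref{lem:linear}, with a sufficiently small tolerance, to each exponential occurring in the $h_i$, and take linear combinations. We obtain $\tau>0$ and a compact interval $J$, which is a neighbourhood of $\mu$ in $\Lambda$, with the following property. For all large $n$ and every $(\tau,n)$-schedule in $J$, there are functions $g_i$ with $\|g_i\|_L\leq e^{Ln}$ and
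\begin{equation}\label{eq:targets}
\|T_{j,\lambda}^{t_k}g_i-h_i\|_M\leq\eta\qquad\big(i\in I,\ 0\leq k\leq K,\ \lambda\in J\cap[\lambda_k,\lambda_k+\tau/n]\big).
\end{equation}
We take $J$ so small that, in addition, $[\phi_{j,\lambda}-\phi_{j,\mu}]_M\leq\sigma$ for all $j$ and all $\lambda\in J$. Let us show that the set $\mathcal O$ associated with this $J$ is dense.

Let $p_1,\dots,p_v$ be polynomials and let $\eta'\in(0,\eta]$. Theorem \ref{thm:shadowing}, applied to $p$ and $\eta'$, gives an integer $s_0$. For $n$ large and $\lambda_0\in J$, consider the longest $(\tau,n)$-schedule in $J$ which starts at $\lambda_0$, with $t_0=\lceil(1+\veps)n\rceil$ and $t_K\leq(1+2\veps)n$. Either $\lambda_K+\tau/n\notin J$, or $(K+1)N>\veps n-1$. In both cases, for $n$ large, the intervals $[\lambda_k,\lambda_k+\tau/n]$ cover
\[ J\cap\Big[\lambda_0,\lambda_0+\frac{\veps\tau^2}{2\log n}\Big]. \]
Since $\sum_s1/\log(Q^s)=+\infty$, we can cover $J$ by finitely many such schedules, of orders $n=Q^s$ with distinct and large $s\geq s_0$. For each of these values of $s$, let $g_{i,s}$ be the functions given by \eqref{eq:targets}. For the other values, put $g_{i,s}=0$.

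Let $u$ be the tuple provided by Theorem \ref{thm:shadowing}, and let $\lambda\in J$. One of our schedules, of order $n=Q^s$, has an index $k$ with $\lambda\in[\lambda_k,\lambda_k+\tau/n]$. For every $i=(j,\alpha)\in I$, we then have
\[ \|T_{j,\lambda}^{t_k}(u^\alpha)-h_i\|_M\leq\|T_{j,\lambda}^{t_k}(u^\alpha-g_{i,s})\|_M+\|T_{j,\lambda}^{t_k}g_{i,s}-h_i\|_M\leq2\eta. \]
Thus $u\in\mathcal O$, and $\|u_r-p_r\|_M\leq\eta'$ for all $r$. As $\eta'$ is arbitrary and the polynomials are dense in $X$, the set $\mathcal O$ is dense.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:disjoint} and \ref{thm:common}]
The existence statements follow from Theorem \ref{thm:main}, applied with $\Lambda$ a point and with $q=1$ respectively. It remains to prove the necessity of the conditions.

For a multiple $T$ of a translation, we recall the argument of \cite{ACPS}. Every $T^n(f^2)$ is the square of an entire function. No square $g^2$ satisfies $|g^2-z_1|<1$ on the closed unit polydisc: by Rouch\'e's theorem, $z\mapsto g(z,0,\dots,0)^2$ would have exactly one zero in the unit disc, counted with multiplicity. Hence $f^2\notin HC(T)$ for every $f$, and $T$ has no hypercyclic algebra.

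If $T_{j'}=cT_j$ with $j\neq j'$, then all the pairs $(T_j^nf,T_{j'}^nf)$ are linearly dependent. The linearly dependent pairs form a proper closed subset of $X^2$, so there is no disjoint hypercyclic vector.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multiples}]
Apply Theorem \ref{thm:common} to $(e^\lambda T)_{\lambda\in\RR}$. Then use the theorem of Le\'on-Saavedra and M\"uller \cite{LM}, in the form given in \cite[Chapter 3]{BM}: if $S$ is an operator on a complex Fr\'echet space and $|c|=1$, then $HC(cS)=HC(S)$.
\end{proof}

\begin{example}
On $H(\CC)$, each of the families $(D+\lambda\,\mathrm{Id})_{\lambda\in\RR}$ and $(\sin(\lambda D))_{\lambda>0}$ supports a dense common hypercyclic algebra. The second one extends to all positive parameters the example of \cite{BPa} recalled in the introduction.
\end{example}

\begin{example}
Let $T$ be a convolution operator on $H(\CC^d)$ which is not a multiple of a translation. There is a dense algebra whose nonzero elements are disjoint hypercyclic for $\lambda T,(\lambda T)^2,\dots,(\lambda T)^q$, for all $\lambda>0$ and all $q\geq1$. Indeed, Theorem \ref{thm:main} gives a residual set for each $q$, and we intersect these sets.
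\end{example}

\section{Concluding remarks and open questions}

\subsection{The Lipschitz condition}

The regularity assumed in Theorem \ref{thm:main} is optimal in the H\"older scale. This follows from an argument of Borichev (see \cite{AG}), which was developed in \cite{BCM}.

\begin{proposition}
Let $(T_1,T_2)$ be non-degenerate and let $\theta\in(0,1)$. There is a $\theta$-H\"older map $\lambda\in[0,1]\mapsto(x(\lambda),y(\lambda))\in\RR^2$ such that no function is disjoint hypercyclic for all the pairs $(e^{x(\lambda)}T_1,e^{y(\lambda)}T_2)$.
\end{proposition}

\begin{proof}
Fix $f\in X$. If $f$ is disjoint hypercyclic for $(e^xT_1,e^yT_2)$, then $e^{nx}|T_1^nf(0)|$ and $e^{ny}|T_2^nf(0)|$ both lie in $(1,2)$ for infinitely many $n$. For each $n$, this confines $(x,y)$ to a square of side $(\log2)/n$. Since $\sum_nn^{-\beta}$ converges for every $\beta>1$, the set of such points $(x,y)$ has Hausdorff dimension at most $1$. It remains to take a $\theta$-H\"older curve of von Koch type whose image has dimension larger than $1$.
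\end{proof}

\subsection{Smooth functions}

Our results pass to other function algebras through restriction maps. Here is one instance.

\begin{corollary}
Let $U\subset\RR^d$ be open and non-empty, and let $P_1,\dots,P_q$ be nonconstant polynomials, no two of which are proportional. Then $\mathcal C^\infty(U,\CC)$ contains a dense subalgebra which is a disjoint hypercyclic algebra for $\lambda P_1(\partial),\dots,\lambda P_q(\partial)$ for every $\lambda>0$.
\end{corollary}

\begin{proof}
Restriction is a continuous injective algebra homomorphism from $H(\CC^d)$ into $\mathcal C^\infty(U,\CC)$. It intertwines $P_j(D)$ and $P_j(\partial)$, and its range is dense because it contains the polynomials. We take the image of an algebra given by Theorem \ref{thm:main}.
\end{proof}

\subsection{Further questions}

Theorem \ref{thm:shadowing} controls a set of times of positive lower density. However, the constants $\veps$ and $Q$ depend on the finite set of monomials, so it does not answer the following question.

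\begin{question}
Let $(T_1,\dots,T_q)$ be non-degenerate. Is there a nonzero algebra such that, for each of its nonzero elements $f$, the sequence $(T_1^nf,\dots,T_q^nf)$ visits every non-empty open subset of $X^q$ along a set of positive lower density?
\end{question}

Finally, along Lipschitz families, multiples of translations are the only obstacle to a common algebra. We do not know what happens for larger families.

\begin{question}
Consider a family of convolution operators which contains no multiple of a translation and has a residual set of common hypercyclic vectors. Must it support a common hypercyclic algebra?
\end{question}

\end{document}
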